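# Nonconventional functional central limit theorems under sharp mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hafouta and Kifer proved a functional central limit theorem (FCLT) for sums of $F(X_{q_1(n)},\dots,X_{q_\ell(n)})$ with polynomial $q_i$ and locally Hölder $F$, under a dimension-dependent mixing condition. We prove it under the condition that is sharp for ordinary sums. For bounded measurable $F$, summable $\beta$-mixing coefficients suffice. In the Hafouta–Kifer setting, we weaken their condition $\sum c_k<\infty$ to $\sum c_k/\sqrt k<\infty$. Tightness and asymptotic Gaussianity hold for arbitrary strictly monotone index sequences. We identify the limit for polynomials and for polynomials at primes, and under stronger mixing we obtain the optimal rate $N^{-1/2}$.

## 1. Setting and known results

Let $(X_j)$ be a process. For each $N$, take maps $q_1,\dots,q_\ell:[N]=\{1,\dots,N\}\to\mathbb Z$ and real measurable functions $F_n$. Both may depend on $N$, and all hypotheses are uniform in $n$ and $N$. Put
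$$Y_n=F_n(X_{q_1(n)},\dots,X_{q_\ell(n)}),\qquad \bar Y_n=Y_n-EY_n,\qquad I_n=\{q_1(n),\dots,q_\ell(n)\},$$
$$W_N(t)=N^{-1/2}\sum_{n\le Nt}\bar Y_n,\qquad \Gamma_N(s,t)=EW_N(s)W_N(t).$$

Let $\mathcal F_{a,b}$ be $\sigma$-algebras that increase with the interval $[a,b]$. The usual mixing coefficients $\alpha(k),\beta(k),\phi(k),\psi(k)$ are taken between $\mathcal F_{-\infty,j}$ and $\mathcal F_{j+k,\infty}$, with a supremum over $j$. Likewise,
$$\varpi_{v,p}(k)=\sup\{\|E[g\mid\mathcal F_{-\infty,j}]-Eg\|_p:\ j\in\mathbb Z,\ g\in L^v(\mathcal F_{j+k,\infty}),\ \|g\|_v\le1\}.$$
Recall that $4\alpha=\varpi_{\infty,1}\le\varpi_{v,p}$. For a process indexed by $j\ge0$, take $\mathcal F_{a,b}$ trivial when $b<0$.

For $\mathbb R^\wp$-valued $X$, let $\eta(r)=\sup_j\|X_j-E[X_j\mid\mathcal F_{j-r,j+r}]\|_v$. The customary regularity assumption, with $\iota\ge0$ and $0<\kappa\le1$, is
$$|F(x)|\le C(1+|x|)^\iota,\qquad |F(x)-F(y)|\le C(1+|x|+|y|)^\iota|x-y|^\kappa. \tag{1}$$

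The best previous results that I know are the following.

* After Kifer [14] and Kifer–Varadhan [15], Hafouta and Kifer [11, Theorem 2.2] proved the FCLT for polynomial $q_i$. They assume (1), a form of stationarity, $X_j\in L^w$ with $w\ge2v\iota$, and
$$\sum_k\big(\varpi_{v,p}(k)+\eta(k)^\delta\big)<\infty,\qquad 0<\delta<\kappa-\frac dp,\qquad \frac1p+\frac{\iota+2}w+\frac\delta v\le\frac12. \tag{2}$$
Here $d=(\ell-1)\wp$ if no two polynomials differ by a constant.
* Hafouta [9], extending [12], treated polynomials $q_i(n,N)$ whenever the covariances converge. He assumes summands bounded in $L^w$ with $w>4$, and $\phi(k)+\eta(k)^\kappa=O(k^{-\theta})$ with $\theta>4w/(w-2)$. Measurable $F$ is allowed when $\eta=0$.
* The rate $N^{-1/2}$ is known for independent $X_j$ [10]. Under exponential $\phi$-mixing, Hafouta [8] obtained $N^{-1/2}\log^2N$ in the Kolmogorov distance. Hafouta and Leppänen [13] obtain close to optimal rates for nonconventional sums in the second-order Wasserstein metric.

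For ordinary stationary sums, the sharp mixing condition is that of Doukhan, Massart and Rio [5].

## 2. Results

We use two conditions on the indices, with a fixed $L$.

* **(I)** Each $q_i$ takes every value at most $L$ times.
* **(M)** For each $i$, the set $[N]$ splits into at most $L$ sets on which $q_i$ is strictly monotone.

Condition (M) implies (I). It holds for all strictly increasing sequences and all nonconstant polynomials.

Let $Q_Z(u)=\inf\{t\ge0:P(|Z|>t)\le u\}$. An *envelope* is a nonincreasing, square integrable function $Q:(0,1]\to[1,\infty)$. Put
$$\|Z\|_Q=\int_0^1Q\,Q_Z,\qquad \mathcal F(I,r)=\bigvee_{j\in I}\mathcal F_{j-r,j+r},\qquad Y_n^{(r)}=E[Y_n\mid\mathcal F(I_n,r)].$$
Call $X$ *adapted* if each $X_j$ is $\mathcal F_{j,j}$-measurable. We consider four alternative hypotheses.

**(A) Measurable functions.** For some envelope $Q$, we have $Q_{Y_n}\le Q$ and
$$\sum_k\int_0^{\beta(k)}Q^2<\infty,\qquad \sum_r\sup_{N,n}\|Y_n-Y_n^{(r)}\|_Q<\infty .$$
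The second sum vanishes if $X$ is adapted.

**(B) Products.** $X$ is adapted and $Y_n=\prod_i f_i(X_{q_i(n)})$. There are nonincreasing $Q_i\ge1$ with $Q_{f_i(X_j)}\le Q_i$, such that $\prod_iQ_i$ is an envelope and $\sum_k\int_0^{\alpha(k)}\prod_iQ_i^2<\infty$.

**(C) Hölder functions.** The $F_n$ satisfy (1) and $\sup_j\|X_j\|_w<\infty$. Here $p,v,w\in[1,\infty)$, $w\ge v\iota$, $0<\delta\le\kappa$, and
$$\sum_{k\ge1}\frac{\varpi_{v,p}(k)+\eta(k)^\delta}{\sqrt k}<\infty,\qquad \kappa p>d,\qquad \max\Big(\frac1p+\frac{\iota+\kappa}w,\ \frac\delta v+\frac\iota w\Big)\le\frac12 .$$
One may take $d=(\ell-1)\wp$. More generally, $d\ge0$ may be any number such that, for some fixed $k_0$, at most $d/\wp$ of the $q_i(n)$ lie to the left of any gap longer than $k_0$ between consecutive points of $I_n$. The parameter $d$ of [11] has this property.

**(D) Dynamical systems.** $T$ preserves $P$ and has transfer operator $\mathcal L$. There is a Banach algebra $\mathcal B\ni1$ of bounded functions, with $\|\cdot\|_\infty\le\|\cdot\|_{\mathcal B}$, on which
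$$\|\mathcal L^kg\|_{\mathcal B}\le C\|g\|_{\mathcal B},\qquad \|\mathcal L^kg-Eg\|_1\le\tau(k)\|g\|_{\mathcal B},$$
where $\tau$ is nonincreasing and summable. Here $X_j=T^j$, $q_i\ge0$, and $Y_n=\prod_if_i\circ T^{q_i(n)}$ with $f_i\in\mathcal B$.

**Theorem 1.** *Assume one of (A)–(D).*

1. *Under (I), $\Gamma_N$ is uniformly bounded. For every fixed finite combination $Z_N=\sum_h\lambda_hW_N(t_h)$, we have $Ee^{iZ_N}-e^{-EZ_N^2/2}\to0$.*
2. *Under (M), $(W_N)$ is tight in $D[0,1]$ and $\sup_t|W_N(t)|^2$ is uniformly integrable. Every limit point is a continuous centred Gaussian process. The sequence $W_N$ converges in law if and only if $\Gamma_N$ converges pointwise.*

Covariances need not converge in this generality. For example, take i.i.d. $X_j$, $F=x_1+x_2$, $q_1=2n$ and $q_2=2n+N$. For fixed polynomials they do converge, as follows.

Suppose $X$ is stationary. Group a list of polynomial times into *clusters* of polynomials that differ by constants. The *decoupled law* of the corresponding $X$'s makes the clusters independent, each with its stationary law. Let $\bar F$ and $\sigma^2$ be the mean and variance of $F$ under the decoupled law of $q_1,\dots,q_\ell$.

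Consider a line $\Lambda=\{(n_0+a\nu,m_0+b\nu):\nu\in\mathbb Z\}\subset\mathbb Z^2$ with coprime $a,b\ge1$. Call it *resonant* if some $q_i(n)-q_j(m)$ is constant on it, and let $h(\Lambda)$ be the least modulus of such a constant. Let $c(\Lambda)$ be the covariance of the two copies of $F$ under the decoupled law of the $2\ell$ times $q_i(n_0+a\nu)$, $q_j(m_0+b\nu)$.

**Theorem 2.** *Let $X$ be stationary, let $F_n=F$, and let the $q_i$ be fixed nonconstant polynomials with $q_i(\mathbb N)\subset\mathbb N$. Assume one of (A)–(D), with $X$ adapted in case (A).*

1. *The process $N^{-1/2}\sum_{n\le Nt}(Y_n-\bar F)$ converges in $D[0,1]$ to the continuous centred Gaussian process with covariance*
$$\Gamma(s,t)=\lim_{K\to\infty}\sum_{h(\Lambda)\le2K}c(\Lambda)\min(s/a,t/b). \tag{3}$$
2. *If $\mathfrak p_n$ is the $n$-th prime, then $N^{-1/2}\sum_{n\le Nt}(Y_{\mathfrak p_n}-\bar F)$ converges to $\sigma$ times a standard Brownian motion.*

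**Theorem 3.** *Assume (I) and $|Y_n|\le1$. Let $s_N^2=\operatorname{Var}\sum_{n\le N}Y_n>0$, $W=s_N^{-1}\sum_{n\le N}\bar Y_n$, and $a_e(r)=\sup_{N,n}\|Y_n-Y_n^{(r)}\|_e$.*

1. *If $\sum_k(k\beta(k)+k^2a_1(k))<\infty$, the Wasserstein-1 distance from $W$ to $\mathcal N(0,1)$ is at most $CNs_N^{-3}$.*
2. *If $\sum_k(k^2\min(1,\psi(k))+k^3a_\infty(k))<\infty$, the same bound holds for the Kolmogorov distance.*

### What is new

Condition (2) implies (C). So the convergence assertions of [11, Theorem 2.2] hold under strictly weaker assumptions; the joint convergence stated there is covered at the end of Section 5.

The hypotheses of [9] imply (M) and (A). For adapted $X$ and summands bounded in $L^w$ with $w>2$, (A) asks only that $\sum\beta(k)^{1-2/w}<\infty$. For bounded $F$ it asks that $\sum\beta(k)<\infty$, whatever $\ell$ and the state space are.

The series in (A) and (B) is that of [5]. The Markov chain examples given there show that it is sharp for polynomial mixing rates; see also [1]. These examples apply for every $\ell$, since $F$ may ignore all coordinates but one.

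The weight $k^{-1/2}$ on $\eta$ in (C) is also sharp. Take $Y_n=X_n=\sum_{k\ge2}\zeta_{n-k}/(k\log k)$, with i.i.d. standard Gaussian $\zeta_j$ generating the $\mathcal F_{a,b}$, and $\delta=\kappa=1$. Then $\varpi_{v,p}(k)=0$ and $\eta(k)\asymp k^{-1/2}/\log k$. However, $W_N(1)$ is Gaussian with variance tending to infinity.

Hypothesis (D) covers the intermittent map given by $x(1+(2x)^\vartheta)$ on $[0,\frac12)$ and $2x-1$ on $[\frac12,1]$, with its absolutely continuous invariant probability, for **all** $0<\vartheta<1/2$. Indeed, both bounds in (D) hold with $\mathcal B=BV$ and $\tau(k)=O(k^{1-1/\vartheta})$ [3, Propositions 1.15–1.16]. At $\vartheta=1/2$ the $\sqrt N$ central limit theorem already fails for ordinary sums [7].

When $s_N^2\asymp N$, Theorem 3 gives the optimal order $N^{-1/2}$. Part 2 removes the factor $\log^2N$ of [8] for Hölder observables of Gibbs measures on mixing subshifts of finite type. It does not cover every $\phi$-mixing process.

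## 3. A projective criterion

The proof uses martingale approximation, as in [15]. Instead of decomposing $F$ coordinate by coordinate, we use only the fact that the Doob martingale of $Y_n$ hardly moves away from the times $I_n$. We abbreviate "uniformly integrable" to UI.

We have $\int_0^uQ_Z=\inf_{t\ge0}\{ut+E(|Z|-t)_+\}$, and $Q$ is a mixture of indicators of intervals $(0,u]$. Hence $\|\cdot\|_Q$ is a norm, and conditional expectations contract it. If $Q_Y\le Q$, the Hardy–Littlewood inequality gives, for all $V$ and $\mathcal G$,
$$E\big|V\,E[Y\mid\mathcal G]\big|\le E\big(|Y|\,E[|V|\mid\mathcal G]\big)\le\|V\|_Q. \tag{4}$$

Let $(\mathcal G_j)_{j\in\mathbb Z}$ be a filtration. Write $E_j=E[\,\cdot\mid\mathcal G_j]$, $E_{-\infty}=E$, $E_\infty=\mathrm{Id}$, $\Delta_{a,b}=E_b-E_a$ and $P_j=\Delta_{j-1,j}$. For $\bullet\in\{1,2,Q\}$ put
$$\omega_\bullet(Z,I,k)=\sup\{\|\Delta_{a,b}Z\|_\bullet:\ -\infty\le a\le b\le\infty,\ \operatorname{dist}([a,b],I)\ge k\}.$$
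This is nonincreasing in $k$ and $I$, subadditive in $Z$, and at most $2\|Z\|_\bullet$. Let
$$\gamma(k)=\sup_{N,n}\omega_Q(Y_n,I_n,k),\qquad \rho(k)=\sup_{N,n}\omega_2(Y_n,I_n,k).$$

**Theorem 4.** *The conclusions of Theorem 1 hold for any array $(Y_n)$ with UI squares that satisfies the following conditions.*

* **(H1)** *Either $Q_{Y_n}\le Q$ for an envelope $Q$ and $\sum\gamma(k)<\infty$, or $\sum_{k\ge1}\rho(k)/\sqrt k<\infty$.*
* **(H2)** *$\sup_{N,n,m}\omega_1(Y_nY_m,I_n\cup I_m,k)\to0$ as $k\to\infty$.*

In the first alternative, $\|\Delta_{a,b}Y_n\|_2^2=E[Y_n\Delta_{a,b}Y_n]$ gives $\rho^2\le\gamma$. By monotonicity, both alternatives imply
$$\sqrt k\,\rho(k)\to0. \tag{5}$$

Part (a) of the next lemma is a non-adapted variant of an inequality of Dedecker and Rio [4]; compare [6]. Part (b) is McLeish's argument [17].

**Lemma 5.** *Let $j_1<\dots<j_m$ be integers, $Z_n\in L^2$, $S_t=\sum_{n\le t}Z_n$ and $S^*=\max_{t\le m}|S_t|$. Suppose $\theta$ is nonincreasing and*
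$$\|E_{j_n-k}Z_n\|_\bullet\le\theta(k),\qquad \|Z_n-E_{j_n+k}Z_n\|_\bullet\le\theta(k)\qquad(k\ge0).$$

*(a) If $\bullet=Q$ and $E|Z_nV|\le4\|V\|_Q$ for all $V$, then $\|S^*\|_2^2\le Cm\sum_{k\ge0}\theta(k)$.*

*(b) If $\bullet=2$, then $\|S^*\|_2\le C\sqrt m\sum_{k\ge0}\theta(k)/\sqrt{k+1}$.*

*Proof.* (a) Put $\Theta=\sum\theta(k)$. For $n\le n'$, let $k=\lfloor(n'-n)/2\rfloor$ and $c=j_n+k$. Then
$$|EZ_nZ_{n'}|=\big|E[(Z_n-E_cZ_n)Z_{n'}]+E[Z_nE_cZ_{n'}]\big|\le8\theta(k).$$
Thus $ES_m^2\le Cm\Theta$. Let $M_t=E_{j_t}S_m$ and $M^*=\max_t|M_t|$. Doob's inequality gives $\|M^*\|_2^2\le Cm\Theta$. Moreover,
$$S_t-M_t=\sum_{n\le t}(Z_n-E_{j_t}Z_n)-\sum_{n>t}E_{j_t}Z_n,$$
so $\|S_t-M_t\|_Q\le2\Theta$.

Put $u_t=(|S_t|-M^*)_+$. Then $u_0=0$, $u_t\le|S_t-M_t|$, and
$$u_t^2-u_{t-1}^2\le2u_t(u_t-u_{t-1})\le2|S_t-M_t|\,|Z_t|.$$
Summing gives $E\max_tu_t^2\le16m\Theta$. Finally, $S^*\le M^*+\max_tu_t$.

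(b) Assume the series converges. Extend $(j_n)$ to a strictly increasing sequence indexed by $\mathbb Z$, and let $\Pi_n=E_{j_n}-E_{j_{n-1}}$. Then $Z_n=\sum_h\Pi_{n+h}Z_n$ in $L^2$. Doob's inequality gives $\|S^*\|_2\le2\sum_hv_h$, where $v_h^2=\sum_n\|\Pi_{n+h}Z_n\|_2^2$. By orthogonality, $\sum_{h>k}v_h^2$ and $\sum_{h\le-k}v_h^2$ are at most $m\theta(k)^2$. Apply Cauchy–Schwarz on dyadic blocks of $h$. ∎

### Proof of Theorem 4

**Step 1: localisation.** Fix an integer $K\ge0$ and list $I_n$ as $j_1<\dots<j_s$. Put $c_0=-\infty$, $c_s=\infty$, and $c_h=\lfloor(j_h+j_{h+1})/2\rfloor$ for $0<h<s$. Let $a_h=\max(c_{h-1},j_h-K)$ and $b_h=\min(c_h,j_h+K)$. Then $\bar Y_n=U_n+R_n$, where
$$U_n=\sum_h\Delta_{a_h,b_h}Y_n=\sum_{j\in J_n}P_jY_n,\qquad R_n=\sum_hR_{n,h},\qquad R_{n,h}=(\Delta_{c_{h-1},a_h}+\Delta_{b_h,c_h})Y_n.$$
Every point of $J_n$ is within distance $K$ of $I_n$.

Let $k\ge0$ and $k'=\max(k,K)$. The variable $E_{j_h-k}R_{n,h}$ equals $\Delta_{c_{h-1},j_h-k'}Y_n$ if $c_{h-1}<j_h-k'$, and vanishes otherwise. In the first case the interval is at distance at least $k'$ from $I_n$, because for $h>1$
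$$c_{h-1}-j_{h-1}\ge j_h-c_{h-1}-1\ge k'.$$
Similarly, $R_{n,h}-E_{j_h+k}R_{n,h}$ either vanishes or equals $\Delta_{j_h+k',c_h}Y_n$, with an interval at distance at least $k'$ from $I_n$.

So $R_{n,h}$ satisfies the bounds of Lemma 5 at time $j_h$, with $\theta(k)=\gamma(k')$ or $\rho(k')$. The additional condition in (a) follows from (4). Also $\|R_n\|_2\le2\ell\rho(K)$.

Assign each $R_{n,h}$ to one $i$ with $q_i(n)=j_h$. For each $i$, split $[N]$ into $L$ sets on which $q_i$ is injective, order each set by $q_i$, and apply Lemma 5. This gives
$$\Big\|\sum_{n\in A}R_n\Big\|_2\le\varepsilon_K|A|^{1/2}\qquad(A\subset[N]), \tag{6}$$
where $\varepsilon_K\downarrow0$ by dominated convergence. Under (M), use the monotone pieces. Each ordering is then the natural one or its reverse, so after multiplying $\varepsilon_K$ by a constant we also have
$$\Big\|\max_{t\le N}\Big|\sum_{n\le t}R_n\Big|\Big\|_2\le\varepsilon_K\sqrt N. \tag{7}$$
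For $K=0$ we have $U_n=0$. Hence, uniformly in $K$,
$$\Big\|\sum_{n\in A}\bar Y_n\Big\|_2+\Big\|\sum_{n\in A}U_n\Big\|_2\le C|A|^{1/2}. \tag{8}$$
In particular, $\Gamma_N$ is bounded.

**Step 2: neighbouring pairs.** Write $n\sim m$ if $\operatorname{dist}(I_n,I_m)\le2K$. By (I), each $n$ has at most $C(K+1)$ neighbours. Use the identity $\bar Y_n\bar Y_m-U_nU_m=R_n\bar Y_m+U_nR_m$. Sum the first term over $m$ first and the second over $n$ first, applying (8) to these inner sums. For $A,B\subset[N]$ we obtain
$$\Big\|\sum_{n\in A,\,m\in B,\,n\sim m}(\bar Y_n\bar Y_m-U_nU_m)\Big\|_1\le CN\rho(K)\sqrt{K+1}. \tag{9}$$
Put $\varepsilon'_K=\varepsilon_K+\rho(K)\sqrt{K+1}$, which tends to $0$ by (5). Since $EU_nU_m=0$ unless $n\sim m$, estimates (6), (8) and (9) give
$$\Big|\operatorname{Cov}\Big(\sum_AY_n,\sum_BY_m\Big)-\sum_{n\in A,\,m\in B,\,n\sim m}\operatorname{Cov}(Y_n,Y_m)\Big|\le CN\varepsilon'_K. \tag{10}$$

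**Step 3: the central limit theorem.** We use the following standard fact.

> **(L)** A sum of $O(N)$ martingale differences taken from a UI family is $o(N)$ in $L^1$.

To prove it, truncate and recentre the differences. The bounded parts have a sum of order $\sqrt N$ in $L^2$, and the remainders are uniformly small in $L^1$.

Fix $K$ and let $D_j=\sum_nP_jU_n$, so that $\sum_nU_n=\sum_jD_j$. Only $O(N)$ of the martingale differences $D_j$ are nonzero, and each has boundedly many terms. Their squares are therefore UI, and $E\max_jD_j^2=o(N)$.

Expanding $U_n=\sum_jP_jU_n$ gives
$$\sum_{n\sim m}U_nU_m-\sum_jD_j^2=2\sum_j\sum_{n\sim m}(E_{j-1}U_n)P_jU_m .$$
For each $j$, the inner sum is a martingale difference with boundedly many nonzero terms, and these terms are UI. By (L), the right side is $o(N)$ in $L^1$.

Next let $Z_{nm}=\bar Y_n\bar Y_m$. By (H2) and (5), $\omega_1(Z_{nm},I_n\cup I_m,k)\to0$ uniformly. Apply the decomposition of Step 1 to $Z_{nm}$, with a new radius $K'$. Up to an $L^1$ error tending uniformly to $0$ as $K'\to\infty$, the variable $Z_{nm}-EZ_{nm}$ is a sum of terms $P_jZ_{nm}$ with $j$ within distance $K'$ of $I_n\cup I_m$. Each $j$ occurs for boundedly many pairs $n\sim m$. Applying (L) and then letting $K'\to\infty$, we get
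$$\Big\|\sum_{n\sim m}(Z_{nm}-EZ_{nm})\Big\|_1=o(N).$$
Combining these two estimates with (9) and (10),
$$\limsup_N\Big\|N^{-1}\sum_jD_j^2-\Gamma_N(1,1)\Big\|_1\le C\varepsilon'_K .$$

Now let $K=K_N\to\infty$ so slowly that this norm and $N^{-1}E\max_jD_j^2$ both tend to $0$. The martingale central limit theorem [16] states that a martingale difference array has limit $\mathcal N(0,\varsigma^2)$ if its maximal term tends to $0$ in $L^2$ and its sum of squares tends to $\varsigma^2$ in probability. By (6), $W_N(1)\Rightarrow\mathcal N(0,\varsigma^2)$ along every subsequence on which $\Gamma_N(1,1)\to\varsigma^2$.

The hypotheses are preserved when the $Y_n$ are multiplied by uniformly bounded deterministic weights. This proves part 1.

**Step 4: tightness.** Assume (M). Let $Y_n'=Y_n1_{|Y_n|\le\lambda}$ and
$$W_N'(t)=N^{-1/2}\sum_{n\le Nt}\sum_{j\in J_n}P_jY_n'.$$
For each $j\in J_n$, choose one representation $j=q_i(n)+e$ with $|e|\le K$. Sort the terms by $i$, by $e$, and by the monotone piece containing $n$. This produces at most $\ell L(2K+1)$ sequences. Each is a martingale difference sequence when read forwards or backwards. The same is true with $Y_n-Y_n'$ in place of $Y'_n$.

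By (7) and the inequalities of Doob and Burkholder,
$$\big\|\sup_t|W_N(t)-W_N'(t)|\big\|_2\le\varepsilon_K+C_K\sup_{N,n}\|Y_n-Y_n'\|_2,$$
$$E\sup_{s\le t\le s+h}|W_N'(t)-W_N'(s)|^4\le C_{K,\lambda}(h+1/N)^2 .$$
The first bound can be made arbitrarily small by choosing $K$ and then $\lambda$. The second gives asymptotic uniform equicontinuity of $W'_N$ in probability and bounds $\sup_t|W_N'|$ in $L^4$. Hence $W_N$ is tight, its limit points are continuous, and $\sup_t|W_N|^2$ is UI.

Along a weakly convergent subsequence, $\Gamma_N$ therefore converges to the covariance of the limit. By part 1, that limit is centred Gaussian. This proves part 2. ∎

## 4. Proof of Theorem 1

We verify the hypotheses of Theorem 4. In cases (A)–(C), take $\mathcal G_j=\mathcal F_{-\infty,j}$. It suffices to consider large $k$. Put $r=\lfloor k/3\rfloor$.

Let $[a,b]$ be at distance at least $k$ from a finite set $I$. Then $\mathcal F(I,r)$ is generated by a left part, contained in $\mathcal G_a$, and a right part, contained in $\mathcal F_{b+r,\infty}$. If an endpoint is infinite, the corresponding part is trivial.

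Let $Z$ be $\mathcal F(I,r)$-measurable with $|Z|\le\lambda$. Write $Z(x)=z(x,x)$, where $|z|\le\lambda$ and $z$ is measurable for the product of the two parts. Put $g=\int z(\cdot,y)\,dP(y)$. Testing against bounded $\mathcal G_c$-measurable variables gives $\|E_cZ-g\|_1\le2\lambda\beta(r)$ for $c=a,b$. Thus
$$\omega_1(Z,I,k)\le4\lambda\beta(r). \tag{11}$$
Suppose in addition that $Z=\prod Z_i$, where each $Z_i$ is $\mathcal F_{j-r,j+r}$-measurable for some $j\in I$ and $\prod\|Z_i\|_\infty\le\lambda$. Taking the left factors out of the conditional expectations gives
$$\omega_1(Z,I,k)\le8\lambda\alpha(r). \tag{12}$$
Finally, let $\lambda=Q(\epsilon)$, $|V|\le2\lambda$ and $\|V\|_1\le8\lambda\epsilon$. Splitting the integral at $\epsilon$ gives
$$\|V\|_Q\le2\lambda\int_0^\epsilon Q+\lambda\|V\|_1\le10\int_0^\epsilon Q^2. \tag{13}$$
Below, if a mixing coefficient is zero, we let $\epsilon\downarrow0$.

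**Case (A).** The envelope makes $Y_n^2$ UI. Let $\epsilon=\beta(r)$, and let $Y_n'$ be $Y_n$ clipped at $\pm Q(\epsilon)$. Then $\|Y_n-Y_n'\|_Q\le\int_0^\epsilon Q^2$. Applying (11) and (13) to $Z=E[Y_n'\mid\mathcal F(I_n,r)]$ yields
$$\gamma(k)\le2\sup_{N,n}\|Y_n-Y_n^{(r)}\|_Q+12\int_0^{\beta(r)}Q^2.$$
This proves (H1).

We also have $\|Y_n-Y_n^{(r)}\|_2^2\le\|Y_n-Y_n^{(r)}\|_Q\to0$ uniformly. So $Y_nY_m$ is uniformly close in $L^1$ to $Y_n^{(r)}Y_m^{(r)}$. These products are UI. Clipping them at a large fixed level and applying (11) gives (H2).

**Case (B).** Put $Q(u)=\prod_iQ_i(u/\ell)$. A union bound gives $Q_{Y_n}\le Q$, and $\int_0^\epsilon Q^2\le\ell\int_0^\epsilon\prod_iQ_i^2$. Obtain $Y_n'$ by clipping the $i$-th factor at $\pm Q_i(\epsilon/\ell)$. Then $|Y_n-Y_n'|\le|Y_n|$ and $P(Y_n\ne Y_n')\le\epsilon$. Hence $\|Y_n-Y_n'\|_Q$ and $\|Y_n-Y_n'\|_2^2$ are at most $\int_0^\epsilon Q^2$.

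With $\epsilon=\alpha(r)$, estimates (12) and (13) give $\gamma(k)\le12\int_0^{\alpha(r)}Q^2$. With small fixed $\epsilon$, (12) applied to $Y_n'Y_m'$ gives (H2).

**Case (C).** Since $w>2\iota$, the $Y_n^2$ are UI. The sequence $\varpi=\varpi_{v,p}$ is nonincreasing, and $\eta(r')\le2\eta(r)$ for $r'\ge r$. Therefore
$$\varpi(r)+\eta(r)^\delta=o(r^{-1/2}). \tag{14}$$
The two bounds in (1) together imply the second one with $\delta$ in place of $\kappa$. By Hölder's inequality, replacing every $X_j$ by $X_j^r=E[X_j\mid\mathcal F_{j-r,j+r}]$ changes $Y_n$ by at most $C\eta(r)^\delta$ in $L^2$.

Write the result as $F_n(U,V)$, where $U$ and $V$ collect the coordinates to the left and right of $[a,b]$. Put $g(x)=EF_n(x,V)$. We claim that
$$\|E_cF_n(U,V)-g(U)\|_2\le C\varpi(r)\qquad(c=a,b). \tag{15}$$
This is immediate if $U$ or $V$ is empty. Otherwise $d'=\dim U\le d$, and we use a continuity argument as in [15, Section 3]. Since $w\ge v\iota$, the field $h(x)=E_cF_n(x,V)-g(x)$ satisfies
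$$\|h(x)\|_p\le C\varpi(r)(1+|x|)^\iota,\qquad \|h(x)-h(y)\|_p\le C\varpi(r)(1+|x|+|y|)^\iota|x-y|^\kappa .$$
As $\kappa p>d'$, Kolmogorov's continuity theorem gives a continuous version with
$$\Big\|\sup_{z+[0,1]^{d'}}|h|\Big\|_p\le C\varpi(r)(1+|z|)^\iota\qquad(z\in\mathbb Z^{d'}).$$
Since $\sum_z(1+|z|)^{-\kappa p}<\infty$, the variable $H=\sup_x|h(x)|(1+|x|)^{-\iota-\kappa}$ has $\|H\|_p\le C\varpi(r)$. Rounding $U$ to finer and finer grids shows that $E_cF_n(U,V)-g(U)=h(U)$. Now $|h(U)|\le H(1+|U|)^{\iota+\kappa}$, and Hölder's inequality proves (15).

Thus $\rho(k)\le C(\varpi(r)+\eta(r)^\delta)$, which gives (H1).

For (H2), note that the $X_j$ are tight and the $Y_nY_m$ are UI. The functions $F_n\otimes F_m$ are uniformly bounded and equicontinuous on compact sets. Interpolate them on a fine grid in a large cube, using products of hat functions. This approximates $Y_nY_m$ within any prescribed $L^1$ error by a sum of boundedly many products of bounded Lipschitz functions of single $X_j$'s. All bounds are independent of $n,m,N$. Replace $X_j$ by $X_j^r$ and apply (12). Since $\eta(r)\to0$ and $\alpha(r)\to0$, (H2) follows.

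**Case (D).** Let $\mathcal G_{-j}=\sigma(T^j)$ for $j\ge0$ and $\mathcal G_j=\mathcal G_0$ for $j>0$. Use the index maps $-q_i$, which satisfy (I) or (M) whenever the $q_i$ do.

Let $Z=\prod_{i\le s}g_i\circ T^{j_i}$ with $g_i\in\{f_1,\dots,f_\ell\}$, $s\le2\ell$ and $j_1\le\dots\le j_s\le j-k$. Then
$$E_{-j}Z=(\mathcal L^{j-j_s}h_s)\circ T^j,\qquad h_1=g_1,\quad h_i=g_i\,\mathcal L^{j_i-j_{i-1}}h_{i-1}.$$
The $h_s$ are bounded in $\mathcal B$, so
$$\|E_{-j}Z-EZ\|_1\le C\tau(k). \tag{16}$$
Factors at times at least $j$ are bounded and $\mathcal G_{-j}$-measurable. Hence $\omega_1\le C\tau(k)$ for both $Y_n$ and $Y_nY_m$. This gives (H1), with constant $Q$, and (H2). ∎

## 5. Proof of Theorem 2

**Decoupling.** Distinct clusters of polynomial times move apart at least linearly. In case (A), the joint law of the $X$'s therefore converges in total variation to the decoupled law. In case (C) it converges weakly, as one sees by testing against products of bounded Lipschitz functions and using $\alpha,\eta\to0$. In case (B) the same argument applies to the variables $f_i(X_j)$. In case (D), (16) gives convergence of expectations of products directly.

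By uniform integrability, $EY_n\to\bar F$, $\operatorname{Var}Y_n\to\sigma^2$, and $\operatorname{Cov}(Y_n,Y_m)\to c(\Lambda)$ along each resonant line $\Lambda$.

**Centring.** We show that $EY_n-\bar F=o(n^{-1/2})$. For large $n$, the clusters of $I_n$ are at least $k=\lfloor c_0n\rfloor$ apart, for some $c_0>0$.

In cases (A) and (B), clip as in Section 4, with $\epsilon=\beta(k)$ or $\alpha(k)$ respectively. The same tail bounds hold under the limiting law. Splitting off the clusters one at a time gives
$$|EY_n-\bar F|\le2\int_0^\epsilon Q+C\epsilon Q(\epsilon)\le C\int_0^\epsilon Q^2=o(1/n),$$
since the last integral is nonincreasing and summable in $k$. In case (D), (16) gives the bound $C\tau(k)=o(1/n)$.

In case (C), integrate out the last cluster. By (15), this costs $C(\varpi(r)+\eta(r)^\delta)$. Here the estimate for replacing $X_j$ by $X_j^r$ also holds when the last cluster is made independent, since it uses only marginal moments. The integrated function again satisfies (1), so we can iterate and apply (14).

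Since $\mathfrak p_n\ge n$, we may centre by expectations in both parts. By Theorem 1, it remains to find the limiting covariances.

**Counting neighbours.** This is a short form of the count in [11]. Fix $i,j,u$ and consider positive integer solutions of $q_i(n)-q_j(m)=u$. Each coordinate determines the other up to boundedly many choices.

If the degrees differ, there are $O(x^\theta)$ solutions in $[1,x]^2$ for some $\theta<1$. If both degrees equal $D$, taking $D$-th roots shows that the solutions satisfy $n=cm+c'+o(1)$, with constants $c>0$ and $c'$. There are then two cases.

* If $c$ is irrational, the possible $m$ have density zero, by Weyl's equidistribution theorem. They also have relative density zero among the primes, by Vinogradov's theorem that $(c\mathfrak p_n)$ is equidistributed modulo $1$.
* If $c$ is rational, $n-cm$ lies in a discrete set, so all but finitely many solutions satisfy $n=cm+c'$. If there are infinitely many, the equation holds identically on this line, which is then resonant.

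For fixed $K$, the pairs $n\sim m$ in $[N]^2$ thus consist of $o(N)$ exceptional pairs and the points of the finitely many resonant lines with $h(\Lambda)\le2K$. Two such lines share at most one point. Each has $N\min(s/a,t/b)+O(1)$ points in $[1,Ns]\times[1,Nt]$.

By (10), every limit point of $\Gamma_N(s,t)$ is within $C\varepsilon_K'$ of the $K$-th sum in (3). Letting $K\to\infty$ shows that both sequences converge to the same limit. This proves part 1.

**Primes.** Let $x=\mathfrak p_N\sim N\log N$. A line through the origin other than the diagonal contains at most one pair of primes. A line not through the origin contains $O(x/\log^2x)=o(N)$ pairs of primes in $[1,x]^2$, by Brun's upper bound sieve for two non-proportional linear forms. The solutions off the resonant lines also contribute $o(N)$ prime pairs, by the count above. Only the diagonal survives in (10), so the limiting covariance is $\sigma^2\min(s,t)$. ∎

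**Remark.** Only the laws of clusters were used, so in case (C) the weaker stationarity assumption of [11] suffices. Finitely many functions satisfying (C), such as the components in [11, Theorem 2.2(i)], converge jointly. To see this, concatenate their arrays, which preserves (M). Since (10) holds for arbitrary sets, the same count gives the cross-covariances. Replacing $N$ by multiples of $N$ gives convergence on every bounded time interval.

## 6. Proof of Theorem 3

We use Stein's method with a telescoping expansion of the kind used by Sunklodas [19], followed by a smoothing recursion as in [18].

Write $s=s_N$ and $\xi_n=\bar Y_n/s$. In part 1, let $(e,e')=(1,\infty)$ and $\mu=\beta$. In part 2, let $(e,e')=(\infty,1)$ and $\mu=\min(1,\psi)$. Set $\chi(h)=1$ for $h<3$, and otherwise
$$\chi(h)=\mu(\lfloor h/3\rfloor)+\sum_{r\ge\lfloor h/3\rfloor}a_e(r).$$
Then $\sum h\chi(h)<\infty$ in part 1 and $\sum h^2\chi(h)<\infty$ in part 2. By (I), if $|I|\le2\ell$, at most $C$ indices $l$ have any given value of $\operatorname{dist}(I_l,I)$.

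**An interlacing bound.** Let $|I|\le2\ell$ and $r\ge1$. Let $U$ be $\mathcal F(I,r)$-measurable. Let $V$ be measurable for the join of finitely many $\mathcal F_{a,b}$ with $\operatorname{dist}([a,b],I)\ge2r$. Then
$$|\operatorname{Cov}(U,V)|\le C\mu(r)\|U\|_\infty\|V\|_{e'}. \tag{17}$$
Indeed, the intervals form at most $4\ell+1$ blocks, belonging alternately to $U$ and $V$ and separated by gaps of at least $r$. Split off one block at a time. The joint law of any subfamily of blocks is within $4\ell\beta(r)$ of the product law in total variation. If $\psi(r)\le1/2$, its density with respect to the product law lies between $(1-\psi(r))^{4\ell}$ and $(1+\psi(r))^{4\ell}$. Apply this to all the blocks, to the $U$-blocks, and to the $V$-blocks. In part 2, (17) is trivial if $\psi(r)>1/2$.

**The expansion.** Let $f$ have a locally Lipschitz derivative. In part 1, put $M_h=\|f''\|_\infty$. In part 2, put
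$$M_h=E\sup_{|y|\le C_1(h+1)/s}|f''(W+y)|,$$
with $C_1$ a sufficiently large constant.

Fix $n$ and order the indices $m$ by nondecreasing $\operatorname{dist}(I_n,I_m)$. Let $T_m$ be the sum of the $\xi_l$ that come after $m$. Since $E\xi_n=0$, telescoping gives
$$E\xi_nf(W)=\sum_m\int_0^1E\,\xi_n\xi_mf'(T_m+t\xi_m)\,dt .$$
Fix $m$ and $t$, and put $k=\operatorname{dist}(I_n,I_m)$. Let $V_h$ be the sum of the $\xi_l$ with $\operatorname{dist}(I_l,I_n\cup I_m)>h$. Then
$$\begin{aligned}
E\,\xi_n\xi_mf'(T_m+t\xi_m)-E[\xi_n\xi_m]\,Ef'(W)
={}&\operatorname{Cov}\big(\xi_n,\ \xi_m[f'(T_m+t\xi_m)-f'(V_k)]\big)\\
&+\sum_{h\ge k}\operatorname{Cov}\big(\xi_n\xi_m,\ f'(V_h)-f'(V_{h+1})\big)\\
&+E[\xi_n\xi_m]\,E[f'(V_k)-f'(W)].
\end{aligned}\tag{18}$$

Each covariance in (18) contains a difference $f'(A)-f'(B)$. In the first line put $I=I_n$, $h=k$ and $\nu=k+1$. In the second put $I=I_n\cup I_m$ and $\nu=1$. In both cases:

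* $A$ and $B$ involve only indices $l$ with $d_l:=\operatorname{dist}(I_l,I)\ge h$;
* they differ in at most $C\nu$ terms;
* they are within $C(h+1)/s$ of $W$.

We claim that the covariance has modulus at most $Cs^{-3}\nu\chi(h)M_h$. This is immediate for $h<3$.

For $h\ge3$, obtain $\tilde A,\tilde B$ by replacing each $Y_l$ with $Y_l^{(\lfloor d_l/3\rfloor)}$. Then
$$\|A-\tilde A\|_e+\|B-\tilde B\|_e\le C\chi(h)/s,\qquad |\tilde A-\tilde B|\le C\nu/s .$$
In part 2, $\tilde A$ and $\tilde B$ remain within $C_1(h+1)/s$ of $W$. In both parts, therefore,
$$\|f'(A)-f'(\tilde A)\|_1+\|f'(B)-f'(\tilde B)\|_1\le C\chi(h)M_h/s,\qquad \|f'(\tilde A)-f'(\tilde B)\|_{e'}\le C\nu M_h/s.$$
Next replace the factors $\xi_n,\xi_m$ by their approximants of radius $r=\lfloor h/3\rfloor$. Each changes by at most $\chi(h)/s$ in $L^e$. By Hölder's inequality, all the replacements together cost at most $Cs^{-3}\nu\chi(h)M_h$. Now (17) applies and proves the claim.

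The same replacement gives $|E\xi_n\xi_m|\le Cs^{-2}\chi(k)$. This bounds the last line of (18) by $Cs^{-3}(k+1)\chi(k)M_k$, and it also shows that $s^2\le CN$. Summing (18) and using $\sum_{n,m}E\xi_n\xi_m=1$, we obtain
$$|E[Wf(W)-f'(W)]|\le CNs^{-3}\sum_{h\ge0}(h+1)\chi(h)M_h. \tag{19}$$

**Conclusion.** Let $f$ be the standard solution of $f'-xf=u-Eu(\mathcal N(0,1))$. If $u$ is 1-Lipschitz, then $\|f''\|_\infty\le2$. If $0\le u\le1$, then $\|f\|_\infty,\|f'\|_\infty\le2$ [2, Lemma 2.4]. The first fact and (19) prove part 1.

For part 2, let $\mathfrak d$ be the Kolmogorov distance. Let $u$ equal $1$ on $(-\infty,z]$, equal $0$ on $[z+\epsilon,\infty)$, and be linear in between. Differentiating the Stein equation gives
$$|f''(x)|\le2+2|x|+\epsilon^{-1}1_{[z,z+\epsilon]}(x).$$
Every interval $J$ satisfies $P(W\in J)\le|J|+2\mathfrak d$. Hence, for $1/s\le\epsilon\le1$, we have $M_h\le C(h+1)(1+\mathfrak d/\epsilon)$. Taking the supremum over $z$ in (19) gives
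$$\mathfrak d\le\epsilon+C_0Ns^{-3}(1+\mathfrak d/\epsilon).$$
Choose $\epsilon=2C_0Ns^{-3}$. Since $s^2\le CN$, we may take $C_0$ so large that $\epsilon\ge1/s$. If $\epsilon>1$, there is nothing to prove. Otherwise the last inequality gives $\mathfrak d\le3\epsilon$. ∎
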